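\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\par\noindent\textbf{Proof:} }{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Every Closed Hypersurface of a Simple Manifold Can Be Made Minimal\\ in Three Dimensions and Above}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that in dimension $n\geq3$, every closed hypersurface of a simple manifold is $C^1$-close to a strictly stable minimal hypersurface of another simple metric. The new metric differs from the given one only near the hypersurface, by an arbitrarily small amount in $C^\alpha$ for any $\alpha<1$. Hence the simple metrics with no convex foliation, and even those with no mean convex foliation, are dense among all simple metrics. The result fails for $n=2$ and for $\alpha=1$.
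\end{abstract}

\tableofcontents

\section{Introduction}

A compact connected Riemannian manifold $(M,g)$ is \emph{simple} if its boundary is strictly convex, it is nontrapping, and it has no conjugate points \cite[Definition 3.8.1]{PSU}. The inversion of the X-ray transform by G. Uhlmann and A. Vasy \cite{UV}, and the boundary rigidity theorem that grew out of it \cite{SUV}, rest on a different hypothesis: a foliation by convex hypersurfaces. We take its definition from \cite{Amar} and add a weaker one.

\begin{definition}
Let $f:M\to[0,\infty)$ be smooth and $T>0$. Suppose that $f^{-1}(0)=\partial M$, that $df\neq0$ on $\{f<T\}$, and that $\{f\geq T\}$ has empty interior. Then $f$ is a \emph{convex foliation} if $\operatorname{Hess}f|_{\ker df}$ is negative definite on $\{f<T\}$, and a \emph{mean convex foliation} if $\operatorname{Hess}f|_{\ker df}$ has negative trace there.
\end{definition}

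Uhlmann and Vasy asked whether every simple manifold has a convex foliation. Several counterexamples were found this year, among them those of S. Amar \cite{Amar} in every dimension $n\geq3$. They leave open how common such metrics are, and whether simplicity forces at least the weakest kind of convexity, mean convexity. The following theorem answers both questions.

\begin{theorem}\label{thm:main}
Let $(M,g)$ be simple of dimension $n\geq3$. Let $\Sigma\subset\operatorname{int}M$ be any closed embedded hypersurface, with unit normal $\nu$, and let $\mathcal U$ be a neighborhood of $\Sigma$. For all $0<\alpha<1$ and $\eta>0$ there are a smooth simple metric $\tilde g$ on $M$ and $u\in C^\infty(\Sigma)$ such that
\begin{equation}
\tilde g=g\ \text{ outside }\mathcal U,\qquad \|\tilde g-g\|_{C^\alpha(M)}+\|u\|_{C^1(\Sigma)}<\eta,
\end{equation}
and the graph $\Sigma_u=\{\exp^g_x(u(x)\nu(x)):x\in\Sigma\}$ is a strictly stable minimal hypersurface of $(M,\tilde g)$. In particular $(M,\tilde g)$ has no mean convex foliation, and hence no convex foliation.
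\end{theorem}

\begin{corollary}\label{cor:main}
Let $n\geq3$.
\begin{enumerate}
\item[(a)] In the setting of Theorem \ref{thm:main}, $\Sigma$ itself is strictly stable and minimal for a simple metric that equals $g$ outside $\mathcal U$ and is arbitrarily $C^0$-close to $g$.
\item[(b)] Among the simple metrics on the $n$-ball, those with no mean convex foliation contain a set that is open in $C^\infty$ and dense in $C^\alpha$ for every $\alpha<1$.
\item[(c)] There is a closed $n$-manifold with Anosov geodesic flow whose universal cover contains an embedded minimal $(n-1)$-sphere. In particular, a complete simply connected manifold without conjugate points can contain a closed minimal hypersurface.
\end{enumerate}
\end{corollary}

Neither range in Theorem \ref{thm:main} can be enlarged. For $n=2$ a closed minimal hypersurface is a closed geodesic, which is trapped. As for $\alpha=1$, the function $|X|^2$ is strictly convex for every metric $C^1$-close to the Euclidean one on the unit ball. Such a metric has a convex foliation and no closed minimal hypersurface.

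The closest earlier work is \cite{Amar}. There, an almost hemispherical ball is perturbed in a thin shell by an oscillating symmetric gradient. This produces a sphere with a concave direction at each point, and a variant with $n-2$ concave directions is sketched. The trace of a symmetric gradient has mean zero, so these spheres have positive total mean curvature. K. Lam \cite{Lam} constructs a simple, conformally Euclidean five-dimensional ball containing a minimal projective plane, which has codimension three. The independent examples of Q. Jia \cite{Jia} and of D. Korshunov and A. Petrunin use geodesic nets; we know them only from the descriptions in \cite{Amar,Lam}. We have found no earlier example of a closed minimal hypersurface in a simple manifold, and no earlier density statement.

From \cite{Amar} we borrow the thin shell near an almost totally geodesic sphere and its scaling, the use of oscillations that cancel along great circles, and the division of geodesics into three regimes. Modifying a metric in a ball while controlling conjugate points goes back to R. Gulliver \cite{Gulliver}. Three further ingredients are needed here. First, our oscillation is divergence free and acts through its \emph{square}, like Kapitza's effective potential \cite[\S30]{LL}. This decouples the mean curvature of the spheres from the force felt by geodesics. Second, the Abel integrals of Herglotz and Wiechert \cite[Chapter 2]{PSU} let us place the almost totally geodesic sphere in an almost Euclidean ball, which can be glued into any simple manifold. Third, many small copies of this ball hold up barriers on both sides of $\Sigma$, and a minimal hypersurface lies between them.

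Throughout, $m=n-1$ and $g_E$ is the Euclidean metric. The mean curvature $H$ is the divergence of the unit normal, so Euclidean spheres have $H>0$ for the outward normal.

\section{Criteria for Simplicity and the Absence of a Mean Convex Foliation}

We use some standard facts about a simple manifold \cite[Section 3.8]{PSU}. It is diffeomorphic to a ball, any two of its points are joined by a unique geodesic, it lies in the interior of a larger simple manifold, and it stays simple under small smooth perturbations.

\subsection{Criterion for the Absence of a Mean Convex Foliation}

The following is the usual first contact argument; compare \cite[Proposition 2.1]{Amar} and \cite[Lemma 2.1]{PSUZ}.

\begin{proposition}\label{prop:obstruction}
A simple manifold containing a closed embedded minimal hypersurface in its interior has no mean convex foliation.
\end{proposition}

\begin{proof}
A component $\Sigma$ of the hypersurface bounds a compact domain $\Omega$, since $M$ is a ball. Suppose $f$ is a mean convex foliation, and let $x$ minimize $f$ on $\Omega$. As $\Omega$ has nonempty interior, $f(x)<T$, so $df_x\neq0$. Hence $x\in\Sigma$ and $\ker df_x=T_x\Sigma$. By minimality, $0\leq\Delta_\Sigma f(x)=\operatorname{tr}_{T_x\Sigma}\operatorname{Hess}f<0$, a contradiction.
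\end{proof}

\subsection{Criteria for Simplicity}

A \emph{chord} is a maximal geodesic starting inward from the boundary. The next lemma is well known; see also \cite{GL}.

\begin{lemma}\label{lem:chords}
A metric on a closed ball with strictly convex boundary is simple if its chords have bounded length and no chord has conjugate endpoints.
\end{lemma}

\begin{proof}
Consider the unit vectors at interior points that are tangent to a chord. This set is open, because chords meet the boundary transversally. It is closed, because their lengths are bounded. By connectedness the metric is nontrapping. The index form of every chord is nondegenerate, so the Morse index is constant on the connected set of chords. It vanishes for short chords. Thus every chord has positive definite index form, which excludes conjugate points.
\end{proof}

We next describe which modifications of a Euclidean ball preserve simplicity. Write an oriented line in $\R^n$ as $\ell=(u,z)$, with direction $u\in\Sp^m$ and foot point $z\perp u$. A tangent vector $v=(\dot u,\dot z)$ at $\ell$ corresponds to the normal Jacobi field $J+tK$, where
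\begin{equation}
J=\dot z-\ip{\dot z}{u}u,\qquad K=\dot u .
\end{equation}

\begin{definition}
A smooth metric on $\R^n$ is \emph{$\eta$-admissible} if it has the following two properties.
\begin{itemize}
\item It is Euclidean outside a compact subset of the ball $B_{1+\eta}$, and every geodesic arriving along a line $\ell$ leaves along a line $\ell_+=S(\ell)$.
\item For every tangent vector $v$ at $\ell$, with $(J_+,K_+)$ corresponding to $v_+=dS(v)$,
\begin{equation}\label{eq:adm}
|\ell_+-\ell|\leq\eta,\qquad |J_+-J|\leq\eta\|v\|,\qquad \ip{K_+-K}{J}\geq-\eta\|v\|^2,
\end{equation}
where $\|v\|=|J|+|K|+|J_+|+|K_+|$.
\end{itemize}
\end{definition}

The last inequality is one-sided. The metric may defocus geodesics strongly, but it may focus them only slightly.

\begin{proposition}\label{prop:glue}
Let $(M,g)$ be simple, and suppose that its interior contains a closed Euclidean ball $\bar B_{r_0}$ with $r_0>1$. If $\eta$ is small enough, then replacing $g$ on this ball by any $\eta$-admissible metric gives a simple metric.
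\end{proposition}

\begin{proof}
A line $\ell$ meeting $\bar B_{r_0}$ determines a chord of $g$. Along it, the normal Jacobi fields vanishing at the initial endpoint satisfy $K=P^-(\ell)J$ at the foot point, and those vanishing at the final endpoint satisfy $K=P^+(\ell)J$. The operators $P^\pm$ depend continuously on $\ell$. The number $\ip{(P^--P^+)J}{J}$ is the index form of a broken Jacobi field, so by compactness it is at least $c|J|^2$ for some $c>0$.

Let $1+\eta<r_0$. A chord of the new metric that misses $B_{1+\eta}$ is a chord of $g$. Any other chord enters this ball along a line $\ell$ and leaves along $\ell_+$, after a time that is bounded by compactness. It does not return, by the uniqueness of $g$-geodesics. Hence the chords have bounded length.

If such a chord has conjugate endpoints, there is $v\neq0$ with $K=P^-(\ell)J$ and $K_+=P^+(\ell_+)J_+$. For small $\eta$, the second inequality in \eqref{eq:adm} then gives $\|v\|\leq C|J|$, and the first two give
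\[
\ip{K_+-K}{J}\leq(-c+o(1))|J|^2\qquad\text{as }\eta\to0 .
\]
This contradicts the third. Now apply Lemma \ref{lem:chords}.
\end{proof}

Finally, we need a supply of Euclidean balls. Fix a cutoff $\zeta$ equal to $1$ on $[0,3]$ and to $0$ on $[4,\infty)$. Given points $x_i$, let $X_i$ be normal coordinates at $x_i$, let $g_{E,i}$ be the Euclidean metric of these coordinates, and put
\begin{equation}\label{eq:flatten}
g_R=g+\sum_i\zeta(|X_i|/R)\,(g_{E,i}-g).
\end{equation}

\begin{lemma}\label{lem:flatten}
Let $(M,g)$ be simple and $\Sigma\subset\operatorname{int}M$ compact. There is $\Lambda\geq40$ such that, for all small $R$ and all points $x_i\in\Sigma$ at mutual distance at least $\Lambda R/2$, the metric $g_R$ is simple and $\|g_R-g\|_{C^1}\leq CR$.
\end{lemma}

\begin{proof}
The balls $B(x_i,4R)$ are disjoint and $g-g_{E,i}=O(|X_i|^2)$. So $\|g_R-g\|_{C^1}\leq CR$ and $\|g_R\|_{C^2}\leq C$, with $C$ independent of $\Lambda$. Work in a larger simple manifold, in which the index form of $g$ satisfies $I(J,J)\geq c\int|D_tJ|^2$ on all geodesic segments. By Gronwall's inequality, a $g_R$-geodesic and a parallel frame along it stay within $CR$ of their counterparts for $g$ over bounded times. In particular the chords of $g_R$ have bounded length.

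For small $R$, a $g_R$-geodesic arc of length $\Lambda R/4$ meets at most one of the balls. Being almost straight, it spends time at most $9R$ there. So a chord spends time at most $C(\Lambda^{-1}+R)$ in the balls. In the parallel frames, the two curvature operators differ by at most $C$ during this time and by at most $CR$ otherwise. Since $\sup|J|^2\leq C\int|D_tJ|^2$ for fields vanishing at the endpoints,
\[
I_{g_R}(J,J)\geq\big(c-C\Lambda^{-1}-CR\big)\int|D_tJ|^2 .
\]
Take $\Lambda$ large and $R$ small, and apply Lemma \ref{lem:chords}.
\end{proof}

\section{A Mean Concave Sphere in an Almost Euclidean Ball}

This section constructs the building block.

\begin{proposition}\label{prop:block}
Let $n\geq3$. There is $C_0=C_0(n)$ such that, for every $0<\eta<1$, there is an $\eta$-admissible metric $\hat g$ on $\R^n$ with the following properties.
\begin{enumerate}
\item[(i)] $|\hat g-g_E|\leq\eta$ and $|\partial\hat g|\leq C_0$.
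\item[(ii)] The unit sphere has $H_{\hat g}<0$ everywhere, for the outward normal.
\item[(iii)] Let a hypersurface pass through a point $X$ with $|X|\geq1/2$, with Euclidean unit normal $N$ and Euclidean second fundamental form $\Pi$ there. If $\ip NX\geq0$, then $H_{\hat g}\leq H_{g_E}+\eta(1+|\Pi|)$ at $X$.
\end{enumerate}
\end{proposition}

Use polar coordinates $(r,x)$, and let $h$ be the round metric on $\Sp^m$. Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1+\eta/4]$ and to $0$ on $[1+\eta/2,\infty)$. Fix $\psi\in C_c^\infty((2,3))$ with $\psi(5/2)\psi'(5/2)>5/2$. Let $\delta$ and $\eps$ be small. On $r<1$ define the coordinate $y>0$ by
\begin{equation}
r^{-2}=1+\eps^2y^2,
\end{equation}
and write $r_j$ for the radius at which $y=j$. Let $\Theta(y)$ be smooth and nondecreasing, equal to $0$ for $y\leq1-\eps$ and to $1$ for $y\geq1$. Define
\begin{equation}
a(r)=1-\delta\chi(r)+\frac{\delta\,\Theta(y)}{\sqrt{1-r^2}},\qquad \rho=\int_0^ra\,dr,\qquad g_0=d\rho^2+r^2h,
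\end{equation}
where the last term of $a$ is zero for $r\geq1$. Near the origin $a=1+\delta((1-r^2)^{-1/2}-1)$, so $g_0$ is smooth on $\R^n$. For $y\geq1$ we have
\begin{equation}
d\rho=-\eps A(\eps y)\,dy,\qquad A(s)=\delta(1+s^2)^{-1}+(1-\delta)s(1+s^2)^{-3/2}.
\end{equation}

Given a divergence free vector field $w$ on $\Sp^m$, we perturb $g_0$ in the \emph{shell} $2\leq y\leq3$:
\begin{equation}
g_w=d\rho^2+F^2\,|dx-b\,w\,d\rho|_h^2,\qquad b=\eps\psi(y),\qquad F^{-2}=r^{-2}-b^2=1+\eps^2(y^2-\psi^2).
\end{equation}
Let $(\sigma,\xi)$ be the momenta dual to $(\rho,x)$, and put $p=|\xi|_h$ and $W=\xi(w)$. The dual metric is
\begin{equation}\label{eq:G}
G=(\sigma+bW)^2+F^{-2}p^2=\big(\sigma^2+r^{-2}p^2\big)+2b\sigma W+b^2(W^2-p^2).
\end{equation}
We choose $w$ so that the last two terms average to zero along great circles. Geodesics then behave as in $g_0$, while the mean curvature of the spheres is governed by $F$ instead of $r$. This requires two lemmas, proved in Appendices \ref{app:field} and \ref{app:model}. The first is where $n\geq3$ is used.

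\begin{lemma}\label{lem:field}
Let $m\geq2$ and $\vartheta>0$. There is a smooth divergence free vector field $w$ on $\Sp^m$ such that, along every unit speed great circle $\gamma$, the function $\omega=\ip{w(\gamma)}{\gamma'}$ satisfies
\begin{equation}\label{eq:avg}
\Big|\int_0^t\omega\Big|+\Big|\int_0^t(\omega^2-1)\Big|\leq\vartheta
\end{equation}
for $0\leq t\leq2\pi$.
\end{lemma}

\begin{lemma}\label{lem:model}
There is $\vartheta_0\in(0,1]$, depending only on $\psi$, with the following property. Let $\omega$ be a smooth function satisfying \eqref{eq:avg} with $\vartheta=\vartheta_0$ for $0\leq t\leq4$, and let $\beta\geq2$. Then the solution of
\begin{equation}\label{eq:model}
\frac{dy}{d\tau}=k-\psi(y)\omega(\tau),\qquad \frac{dk}{d\tau}=-y+k\psi'(y)\omega(\tau)-\psi(y)\psi'(y)\big(\omega(\tau)^2-1\big),
\end{equation}
with $y(0)=1$ and $k(0)=\sqrt{\beta^2-1}$, first returns to $y=1$ at a time $T<4$. Moreover $k(T)<0$ and $\partial_\beta T>0$.
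\end{lemma}

We take $w$ from Lemma \ref{lem:field} with $\vartheta=\delta\vartheta_0$. The parameters are chosen in the order $\delta$, $w$, $\beta_*$, $\eps$, where $\beta_*$ is a threshold introduced below. In this section $C$ denotes constants depending only on $n,\chi,\psi$. The constants in $O(\cdot)$ may also depend on $\delta$ and $w$, but never on $\eps$. We prove all the required inequalities with $C\delta$ in place of $\eta$, which suffices for small $\delta$.

\subsection{The Unit Sphere is Mean Concave}

The outward unit normal of the spheres $\{\rho=\text{const}\}$ is $\partial_\rho+bw$, and the volume form of $g_w$ is $F^m\,d\rho\,d\mathrm{vol}_h$. Since $\operatorname{div}_hw=0$, the mean curvature of the spheres in the shell is
\begin{equation}
H=m\,\partial_\rho\log F=\frac{m\eps F^2}{A}\,(y-\psi\psi').
\end{equation}
It is negative at $y=5/2$. We now change coordinates to obtain $\hat g$.

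We have $\int|a-1|\,dr\leq C\delta$. So there is a diffeomorphism $\rho=\lambda(t)$ of $[0,\infty)$ with $\|\lambda-\mathrm{id}\|_{C^2}\leq C\delta$ such that $\lambda(t)=t$ for $t\leq1/2$, the value $t=1$ corresponds to $y=5/2$, and $r=t$ for $t\geq1+\eta/2$. Regard $t$ as the Euclidean radius. Then
\[
g_0=\lambda'^2dt^2+r(t)^2h,\qquad |r(t)-t|\leq C\delta,\qquad 0<r'=\lambda'/a\leq1+C\delta .
\]
On $t\leq1/2$ this metric is within $C\delta$ of $g_E$ in $C^1$.

Next let $\Psi_\theta$ be the flow of $w$. Substitute $x=\Psi_{\theta(t)}(\tilde x)$, where
\[
\theta(t)=-\zeta_0(t)\int_{\lambda(t)}^\infty b\,d\rho
\]
and $\zeta_0$ is a cutoff equal to $0$ for $t\leq1/2$ and to $1$ for $t\geq3/4$. Then
\[
dx-bw\,d\rho=d\Psi_\theta(d\tilde x)+(\theta'-b\lambda')\,w\,dt .
\]
Here $\theta'-b\lambda'=O(\eps^2)$ in $C^1$. The functions $\theta$ and $F^2-r^2$ are $O(\eps^2)$, and their $t$-derivatives are $O(\eps)$.

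Let $\hat g$ be $g_w$ written in the polar coordinates $(t,\tilde x)$. It satisfies (ii), and it differs from $\lambda'^2dt^2+r(t)^2h$ by $O(\eps)$ in $C^1$. Hence, for small $\eps$, the tensor $\mathcal E=\hat g-g_E$ satisfies $|\mathcal E|\leq C\delta$ everywhere and $|\nabla\mathcal E|\leq C\delta$ on $t\leq1/2$. On $t\geq1/2$ it satisfies
\begin{equation}
\big|\nabla\mathcal E-2\varsigma\,dt\otimes(g_E-dt^2)\big|\leq C\delta,\qquad \varsigma=\frac{r'-1}{t}\in[-2,C\delta],
\end{equation}
where $\nabla$ is the Euclidean connection. This proves (i).

For (iii), let $e_1,\dots,e_m$ be a Euclidean orthonormal basis of the tangent plane, and put $c=\ip N{\partial_t}\geq0$. Up to errors bounded by $C\delta(1+|\Pi|)$, the difference $H_{\hat g}-H_{g_E}$ equals
\[
\sum_i\Big(\tfrac12\nabla_N\mathcal E(e_i,e_i)-\nabla_{e_i}\mathcal E(e_i,N)\Big),
\]
and this in turn equals $\varsigma c\,(m-1+c^2)+2\varsigma c\,(1-c^2)$. The last expression is at most $C\delta$, which proves (iii).

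\subsection{The Metric is Admissible}

The change of coordinates is the identity for $t\geq1+\eta/2$, so $\hat g$ and $g_w$ have the same map $S$. We work with $g_w$.

Write a line as $\ell=(u,pe)$, where $(e,u)$ is an orthonormal pair, or \emph{frame}. Likewise write a covector on $\Sp^m$ as $(x,\xi)=(e,pu)$. Let
\[
\mathcal R_\theta(e,u)=(e\cos\theta+u\sin\theta,\,-e\sin\theta+u\cos\theta).
\]
The generator $Z$ of these rotations is the Hamilton field of $p$. We describe a variation $v$ by
\[
\dot p,\qquad \dot\varphi=\ip{\dot e}{u},\qquad \dot\Gamma=\dot e\wedge u+e\wedge\dot u,
\]
and put $|v|=|\dot p|+|\dot\varphi|+|\dot\Gamma|$. A rotation by a variable angle $\theta$ preserves $\dot p$ and $\dot\Gamma$, and adds $\dot\theta$ to $\dot\varphi$.

Let $\perp$ denote the projection orthogonal to both $e$ and $u$. Then $J=\dot p\,e+p\,\dot e^\perp$ and $K=-\dot\varphi\,e+\dot u^\perp$, and the vectors $\dot e^\perp,\dot u^\perp$ are contractions of $\dot\Gamma$ with $u$ and $e$. Hence, for $1/2\leq p\leq2$, the inequalities \eqref{eq:adm} with $C\delta$ in place of $\eta$ follow from
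\begin{equation}\label{eq:goal}
|\ell_+-\ell|\leq C\delta,\qquad |\dot p_+-\dot p|+|\dot\Gamma_+-\dot\Gamma|\leq C\delta\|v\|,\qquad (\dot\varphi_+-\dot\varphi)\,\dot p\leq C\delta\|v\|^2 .
\end{equation}
Here $\|v\|$ is comparable to $|v|+|v_+|$. For $p\leq1/2$ we show instead that $S$ is within $C\delta$ of the identity in $C^1$. For $p\geq2$ there is nothing to prove.

For $0<p<1$ define $\beta>0$ by
\begin{equation}
p^{-2}=1+\eps^2\beta^2,\qquad\text{so that}\qquad \frac{d\beta}{dp}=-\frac1{\eps^2\beta p^3},\qquad\text{and put}\qquad \mu=\frac1{\eps^2\beta^3}.
\end{equation}
Thus $\beta$ is the largest value of $y$ on the $g_0$-geodesic arriving along $\ell$. There are three cases.
\begin{itemize}
\item The geodesic is not affected by the shell: $p\geq1$ or $\beta\leq2$.
\item It is almost tangent to the shell: $2\leq\beta\leq\beta_*$.
\item It crosses the shell steeply: $\beta\geq\beta_*$.
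\end{itemize}

\medskip\noindent\textbf{Step 1) The radial metric.}
Along a geodesic of $g_0$, the momentum $p$ is constant, and $r$ decreases to $p$ and then increases to infinity. The frame rotates by $a\varkappa\,|dr|$, where $\varkappa=p/(r\sqrt{r^2-p^2})$. We have
\begin{equation}\label{eq:abel}
\varkappa\,dr=d\arccos(p/r),\qquad \frac{\varkappa\,dr}{\sqrt{1-r^2}}=-\frac{dy}{\sqrt{\beta^2-y^2}} .
\end{equation}
So the map $S_0$ of $g_0$ rotates the frame of $\ell$ by the angle $D(p)=2\int_p^\infty(a-1)\varkappa\,dr=\delta(D_0+D_1)$, where
\begin{equation}
D_0=-2\int_0^{\pi/2}\chi\Big(\frac p{\cos t}\Big)dt,\qquad D_1=2\int_0^{\pi/2}\Theta(\beta\sin t)\,dt ,
\end{equation}
and $D_1=0$ for $p\geq1$. On $[1/2,2]$ we have $|D_0|+|D_0'|\leq C$. The function $D_1$ takes values in $[0,\pi]$ and is nonincreasing in $p$. For $\beta\geq2$,
\[
\frac{dD_1}{d\beta}=\frac2\beta\int\frac{y\,\Theta'(y)\,dy}{\sqrt{\beta^2-y^2}}\geq\frac{2(1-\eps)}{\beta^2}\geq\frac1{\beta^2}.
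\]
Therefore, on $[1/2,2]$,
\begin{equation}\label{eq:D}
|D|\leq C\delta,\qquad D'\leq C\delta,\qquad\text{and}\qquad D'\leq C\delta-\delta\mu\quad\text{if }\beta\geq2 .
\end{equation}
For $S_0$ we have $\dot p_+=\dot p$, $\dot\Gamma_+=\dot\Gamma$ and $\dot\varphi_+-\dot\varphi=D'\dot p$. So $S_0$ satisfies \eqref{eq:goal}. This settles the first case, in which $S=S_0$.

For $p\leq1/2$, use \eqref{eq:abel} to write
\[
D=2\delta\int_1^\infty(1-\chi)\varkappa\,dr-2\delta\int_{r_1}^1\frac{(1-\Theta)\varkappa\,dr}{\sqrt{1-r^2}} .
\]
Thus $D(p)/p$ is a smooth function of $p^2$ with $C^2$ norm at most $C\delta$. Since
\[
S_0(u,z)=\big(u\cos D-z\,p^{-1}\sin D,\ z\cos D+u\,p\sin D\big),
\]
the map $S_0$ is within $C\delta$ of the identity in $C^1$ on $p\leq1/2$.

We record three angles for later use. Let $j\in\{1,2\}$ and $\beta>j$. The frame of the incoming line is carried to the frame at the arrival on $y=j$ by the rotation through
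\begin{equation}\label{eq:thetaj}
\theta_j(p)=-(1-\delta)\arccos\frac p{r_j}+\delta E(p)+\delta\int_0^j\frac{\Theta\,dy}{\sqrt{\beta^2-y^2}} .
\end{equation}
Here $E(p)=\int_1^2(1-\chi)\varkappa\,dr-\arccos(p/2)$ is a fixed smooth function on $[0,1]$. The same formula describes the passage from $y=j$ to the outgoing line. For $\beta>3$, the passage through the core $y\geq3$ rotates the frame by
\begin{equation}\label{eq:thetac}
\theta_c(p)=2(1-\delta)\arccos\frac p{r_3}+2\delta\arccos\frac3\beta .
\end{equation}
When differentiating these angles we use $r_j^2-p^2=\eps^2r_j^2p^2(\beta^2-j^2)$.

\medskip\noindent\textbf{Step 2) $2\leq\beta\leq\beta_*$.}
Here $\beta_*$ is any fixed number, and the constants in $O(\cdot)$ may depend on it. On $y\geq1$ substitute $\sigma=-\eps\delta k/A(\eps y)$. The symplectic form becomes $\eps^2\delta\,dk\wedge dy+d\xi\wedge dx$, and \eqref{eq:G} becomes
\[
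G=p^2+\eps^2Q,\qquad Q=\Big(\frac{\delta k}{A(\eps y)}-\psi W\Big)^2+(y^2-\psi^2)p^2 .
\]
Let $\tau$ be arclength divided by $\delta$. The geodesic equations are
\begin{equation}
\frac{dy}{d\tau}=\frac12\partial_kQ,\qquad \frac{dk}{d\tau}=-\frac12\partial_yQ,\qquad \frac{d(x,\xi)}{d\tau}=\delta pZ+\frac{\delta\eps^2}2X_Q ,
\end{equation}
where $X_Q$ is the Hamilton field of $Q$ on $T^*\Sp^m$. On $y=1$, the condition $G=1$ reads $k=\pm\delta^{-1}A(\eps)\,p\sqrt{\beta^2-1}$.

The equations and the initial data are smooth in $\eps$ up to $\eps=0$. At $\eps=0$ we have $p=1$ and $A=\delta$. The frame then moves by $\mathcal R_{\delta\tau}$, and $(y,k)$ solves \eqref{eq:model} with $\omega(\tau)$ the value of $W$ at the moving frame. By our choice of $w$, Lemma \ref{lem:model} applies.

It follows that, for small $\eps$, the geodesic returns transversally to $y=1$, and then escapes. The exit values of the frame and of $\beta$ are smooth functions of $\eps$ and of their entry values, and the exit value of $\beta$ lies in a compact subset of $(1,\infty)$. At $\eps=0$ the exit frame is the entry frame rotated by $\delta T$, where $T<4$. By compactness, $\partial_\beta T$ has a positive lower bound.

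For $\beta$ in a compact subset of $(1,\infty)$, formula \eqref{eq:thetaj} gives $|\theta_1|\leq C\delta+O(\eps)$ and $\theta_1'=O(\eps^{-1})$. For the second bound we use that $\Theta$ vanishes on $y\leq1-\eps$. Also $1-p=O(\eps^2)$, both at entry and at exit. Hence $|\ell_+-\ell|\leq C\delta$ for small $\eps$.

Now consider a variation. We have $\dot p=O(\eps^2|\dot\beta|)$ and $\dot p_+=O(\eps^2|\dot\beta_+|)$. So the two outer passages change $\dot\varphi$ by $O(\eps|\dot\beta|)$ and $O(\eps|\dot\beta_+|)$ respectively. Put $Y=|\dot\varphi|+|\dot\Gamma|$. Composing the three passages gives
\[
\dot\beta_+=O(Y+|\dot\beta|),\qquad \dot\Gamma_+-\dot\Gamma=O(\eps)(Y+|\dot\beta|),\qquad \dot\varphi_+=\delta\,\partial_\beta T\,\dot\beta+O(Y+\eps|\dot\beta|).
\]
For small $\eps$, the last relation gives $\dot\beta=O(\|v\|)$. Consequently
\[
|\dot p|+|\dot p_+|+|\dot\Gamma_+-\dot\Gamma|=O(\eps)\|v\|,
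\]
which implies \eqref{eq:goal} for small $\eps$.

\medskip\noindent\textbf{Step 3) $\beta\geq\beta_*$.}
In this step the constants in $O(\cdot)$ do not depend on $\beta$ or $\beta_*$. By \eqref{eq:G}, the radial speed $\sigma+bW$ has square $\eps^2p^2(\beta^2-y^2+\psi^2)$, where $\beta$ is computed from the current value of $p$. As long as it does not vanish, we may use $y$ as the parameter in the shell:
\begin{equation}\label{eq:shell}
\frac{d(x,\xi)}{|dy|}=c(y,p)\,Z\pm\eps^2A\psi\,X_W,\qquad c=\frac{AF^{-2}}{\sqrt{\beta^2-y^2+\psi^2}} .
\end{equation}
Here $X_W$ is the Hamilton field of $W$, and the sign depends on the direction of crossing. For $g_0$ the right side is $c_0Z$, with $c_0=Ar^{-2}(\beta^2-y^2)^{-1/2}$.

Across the shell $p$ changes by a relative amount $O(\eps^2)$, so $\beta^2$ changes by $O(1+\eps^2\beta^2)$. For large $\beta_*$ and small $\eps$, the radial speed therefore does not vanish. The geodesic then consists of five passages: outside, shell, core, shell, outside.

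Suppose first that $p\leq1/2$. The field $pZ$ is smooth on $T^*\Sp^m$, and $c/p=\eps AF^{-2}(1-F^{-2}p^2)^{-1/2}$. So the shell passages of both $g_w$ and $g_0$ are within $O(\eps)$ of the identity in $C^1$. The other three passages are the same for the two metrics. By \eqref{eq:thetaj} and \eqref{eq:thetac}, each is a rotation through a constant multiple of $\pi/2$ plus $p$ times a smooth function of $p^2$, with bounds uniform in $\eps$. The constant is $-\pi/2$ for the outer passages, where it accounts for the identification of lines with covectors, and $\pi$ for the core, where it gives the antipodal map. So these three maps are smooth near $p=0$ as well, and bounded in $C^2$ uniformly in $\eps$. Hence $S-S_0=O(\eps)$ in $C^1$, and Step 1 finishes this case.

Now let $p\geq1/2$, so that $\eps\beta\leq\sqrt3$. Put $L=\mu+(\eps\beta)^{-1}\geq1/2$. Since $\eps=O(\beta^{-1})$,
\begin{equation}\label{eq:L}
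\eps^2L=O(\beta^{-2}),\qquad L\beta^{-2}=\mu\beta^{-2}+\eps\mu=O(\mu/\beta).
\end{equation}
Let $\theta$ be any of the functions $\theta_2$, $\theta_c$, $c_0(y,\cdot)$. Direct differentiation gives
\begin{equation}\label{eq:derivs}
\partial_p\theta=O(L),\qquad \eps^2\partial_p^2\theta=O(L\beta^{-2}),\qquad c-c_0=O(\beta^{-3}),\qquad \partial_p(c-c_0)=O(\mu\beta^{-2}).
\end{equation}
Note also that $D=2\theta_2+\theta_c+2\int_2^3c_0\,dy$. Since $p$ varies by $O(\eps^2)$ along the geodesic, we get $|\ell_+-S_0(\ell)|=O(\beta^{-2})$.

Let $v(y)$ be the variation at level $y$ in the shell. Linearizing \eqref{eq:shell} gives
\[
\frac{d\dot p}{|dy|}=O(\eps^2|v(y)|),\qquad \frac{d\dot\Gamma}{|dy|}=O(\eps^2|v(y)|),\qquad \frac{d\dot\varphi}{|dy|}=\partial_pc\;\dot p+O(\eps^2|v(y)|).
\]
Let $\mathcal N$ be the value of the weighted norm $|\dot\varphi|+|\dot\Gamma|+L|\dot p|$ on the incoming variation $v$. By \eqref{eq:L}, \eqref{eq:derivs} and Gronwall's inequality, this norm stays $O(\mathcal N)$ through all five passages. Hence $\dot p$ and $\dot\Gamma$ vary by at most $O(\eps^2\mathcal N)=O(\beta^{-2}|v|)$.

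Finally, add up the five increments of $\dot\varphi$. In each, replace the current values of $p$ and $\dot p$ by the incoming ones, and replace $c$ by $c_0$. By \eqref{eq:derivs} and then \eqref{eq:L},
\[
\dot\varphi_+-\dot\varphi=D'(p)\,\dot p+O(\eps^2L\mathcal N)+O(L\beta^{-2}|\dot p|)=D'(p)\,\dot p+O(\beta^{-1})\big(|v|+\mu|\dot p|\big).
\]
The last inequality in \eqref{eq:D} now gives
\[
(\dot\varphi_+-\dot\varphi)\,\dot p\leq C\delta|v|^2-\delta\mu\dot p^2+O(\beta^{-1})\big(|v|^2+\mu\dot p^2\big).
\]
So \eqref{eq:goal} holds once $\beta_*$ is large in terms of $\delta$ and $w$.

We fix such a $\beta_*$, and then take $\eps$ small enough for all the steps above. This proves Proposition \ref{prop:block}.\hfill$\Box$

\section{Making a Given Hypersurface Minimal}

We now prove Theorem \ref{thm:main}. Let $(x,z)$ be Fermi coordinates for $g$ near $\Sigma$, and let $d$ be the intrinsic distance on $\Sigma$. Fix $\Lambda$ from Lemma \ref{lem:flatten}. We will choose a small $\kappa\in(0,1/10)$, then a small $R$, and then a small $\eta'<\kappa^2$. In this section, the constants $C$ and $C_1$ depend only on $(M,g,\Sigma)$.

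Let $\{x_i\}$ be a maximal subset of $\Sigma$ with $d(x_i,x_j)\geq\Lambda R$ for $i\neq j$. For small $R$, the metric $g_R$ of \eqref{eq:flatten} is simple and equals $g$ outside $\mathcal U$. Near $x_i$, let $X=(X',X_n)$ be the normal coordinates divided by $R$, with the $X_n$ axis along $\nu(x_i)$. The metric $R^{-2}g_R$ is Euclidean on $|X|\leq3$. This region contains the two disjoint closed balls of radius $1+\kappa^2$ centered at $(0,\mp(1+2\kappa^2))$, which we call the \emph{lower} and \emph{upper} balls.

In each of these finitely many balls in turn, insert a metric from Proposition \ref{prop:block}, scaled by $R^2$. Take its parameter to be at most $\eta'$, and small enough for Proposition \ref{prop:glue} to apply. The resulting metric $g'$ is simple, and
\begin{equation}\label{eq:gprime}
\|g'-g_R\|_{C^0}\leq C\eta',\qquad \|g'\|_{C^1}\leq C/R .
\end{equation}
By interpolation, $\|g'-g\|_{C^\alpha}\leq CR+C\eta'^{\,1-\alpha}R^{-\alpha}$. This is less than $\eta/3$ when $R$, and then $\eta'$, are small.

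The $g'$-mean curvature of a graph $z=u(x)$, for the upward normal, has the form
\begin{equation}
\mathcal H(x,u,Du,\nabla^2u)=-a^{ij}(x,u,Du)\nabla_i\nabla_ju+B(x,u,Du).
\end{equation}
The coefficients are smooth and $(a^{ij})$ is positive definite.

\subsection{The Metric Admits Barriers}

\begin{lemma}\label{lem:barrier}
For fixed $\kappa$, if $R$ and then $\eta'$ are small enough, there are Lipschitz functions $u_\pm$ on $\Sigma$ with $\kappa^2R\leq\pm u_\pm\leq6\kappa^2R$ and the following property. If $u$ is $C^2$ and $u-u_-$ has a local minimum at $x$, then at $x$
\[
|Du|\leq3\kappa\qquad\text{and}\qquad \mathcal H(x,u_-,Du,\nabla^2u)<0 .
\]
If $u-u_+$ has a local maximum at $x$, then $|Du|\leq3\kappa$ and $\mathcal H(x,u_+,Du,\nabla^2u)>0$ at $x$.
\end{lemma}

\begin{proof}
We construct $u_-$. The function $u_+$ is obtained in the same way from the upper balls, with $\nu$ reversed. Define $\phi$ on $[0,\infty)$ by
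\[
\phi(0)=1,\qquad \phi'=-\frac q{\sqrt{1-q^2}},\qquad q(s)=\begin{cases}s,&s\leq\kappa,\\ \kappa^{m+1}s^{-m},&s\geq\kappa.\end{cases}
\]
Then $\phi$ is $C^1$ and strictly decreasing, with $|\phi'|\leq2\kappa$ and $1-3\kappa^2\leq\phi\leq1$. The graph of $\phi(|X'|)$ consists of a \emph{cap} of the unit sphere, over $|X'|\leq\kappa$, and a \emph{skirt}. The skirt has bounded second fundamental form, and its Euclidean mean curvature at $s=|X'|$ is
\begin{equation}\label{eq:skirt}
s^{1-m}(s^{m-1}q)'=-\kappa^{m+1}s^{-m-1}<0 .
\end{equation}

In the coordinates at $x_i$, consider the translate
\[
\mathcal T_i=\{X_n=\phi(|X'|)-1-2\kappa^2,\ |X'|\leq3\Lambda\}.
\]
Its cap lies on the unit sphere of the lower ball, and it misses the upper ball. As $R\to0$, the metric $R^{-2}g_R$ tends to $g_E$ in $C^1$ on $|X|\leq4\Lambda$, and the rescaled Fermi coordinates tend smoothly to $X$, uniformly in $i$. So, with $d_i=d(\cdot,x_i)$, the hypersurface $\mathcal T_i$ contains the graph of a function $u_i$ on $\{d_i\leq2\Lambda R\}$ such that
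\[
u_i=R\big(\phi(d_i/R)-1-2\kappa^2+o(1)\big),\qquad |Du_i|\leq3\kappa .
\]
Let $u_-(x)$ be the largest of the values $u_i(x)$ that are defined. Every point is within $\Lambda R$ of some $x_j$, and $\phi$ is strictly decreasing. So, for small $R$, an index $i$ attaining the maximum satisfies
\[
d_i\leq\min_jd_j+R\leq(\Lambda+1)R .
\]
Thus $u_-$ is Lipschitz and obeys the stated bounds. For such an $i$ and all $j\neq i$ we have $\Lambda R\leq d_i+d_j\leq2d_j+R$, so $d_j\geq19R$. Hence, near the point $(x,u_i(x))$, the only inserted metric that can be present is the one in the lower ball at $x_i$.

At this point $\mathcal T_i$ has negative $g'$-mean curvature:
\begin{itemize}
\item on the cap, by Proposition \ref{prop:block}(ii);
\item on the skirt inside the lower ball, by \eqref{eq:skirt} and Proposition \ref{prop:block}(iii), once $\eta'$ is small;
\item on the rest of the skirt, by \eqref{eq:skirt} and the $C^1$ convergence of $R^{-2}g_R$, once $R$ is small.
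\end{itemize}

If $u-u_-$ has a local minimum at $x$, then so does $u-u_i$. Hence $Du=Du_i$ and $\nabla^2u\geq\nabla^2u_i$ at $x$, and the lemma follows by ellipticity. At the junction of cap and skirt we use the Hessian of the cap. The inequality then holds for a half space of directions, and hence for all directions.
\end{proof}

\subsection{The Barriers Enclose a Stable Minimal Graph}

We use the method of sub- and supersolutions, treating each component of $\Sigma$ separately. We need the following linear estimate. There is $\vartheta_1>0$ such that, if $l>0$ is small, $a^{ij}$ and $f$ are H\"older continuous, and $a^{ij}$ is within $\vartheta_1$ of the inverse metric of $\Sigma$, then the equation $-a^{ij}\nabla_i\nabla_ju+l^{-2}u=f$ has a unique classical solution, and
\begin{equation}\label{eq:linear}
l^{-2}\sup|u|+l^{-1}\sup|Du|+l^{-1/2}[Du]_{C^{1/2}}\leq C\sup|f| .
\end{equation}
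Existence is Schauder theory, and the first term is bounded by the maximum principle. The other two are bounded by the Sobolev embedding and the interior $W^{2,2m}$ estimate on balls of radius $l$. The latter needs only that the leading coefficients be uniformly close to constants \cite[Theorem 9.11 and its proof]{GT}.

By \eqref{eq:gprime}, there is $\kappa_0>0$, depending only on $(M,g,\Sigma)$, with the following property. When $R$ and $\eta'$ are small, $|u|\leq R$ and $|Du|\leq\kappa_0$, the tensor $a^{ij}(x,u,Du)$ is within $\vartheta_1$ of the inverse metric, and $|B(x,u,Du)|\leq C/R$.

Let $\mathsf P$ be the nearest point projection of covectors onto the ball of radius $\kappa_0$. Put $\mathsf Tv=\max(u_-,\min(v,u_+))$ and $l=\kappa R$. For $v\in C^{1,1/4}(\Sigma)$, let $u$ solve
\begin{equation}\label{eq:fixed}
-a^{ij}(x,\mathsf Tv,\mathsf PDv)\nabla_i\nabla_ju+l^{-2}u=l^{-2}\mathsf Tv-B(x,\mathsf Tv,\mathsf PDv).
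\end{equation}
The right side is bounded by $C/R$. By \eqref{eq:linear},
\begin{equation}
|Du|\leq C_1\kappa ,
\end{equation}
and $u$ is bounded in $C^{1,1/2}$ independently of $v$. Since $C_1$ does not depend on $\kappa$, $R$ or $\eta'$, we can fix $\kappa$ with $(C_1+6)\kappa<\min(\kappa_0,\eta/3)$.

The map $v\mapsto u$ is continuous on $C^{1,1/4}$ and has relatively compact image. By Schauder's theorem it has a fixed point $u$, which is $C^2$. If $u-u_-$ had a negative minimum, then \eqref{eq:fixed} would give
\[
\mathcal H(x,u_-,Du,\nabla^2u)=l^{-2}(u_--u)>0
\]
there, contrary to Lemma \ref{lem:barrier}. So $u\geq u_-$, and likewise $u\leq u_+$. Both truncations are therefore inactive, and \eqref{eq:fixed} says that the graph of $u$ is minimal. It is smooth by elliptic regularity, and $\|u\|_{C^1}<\eta/3$.

It remains to arrange stability. The minimal graphs with $u_-\leq u\leq u_+$ and $|Du|\leq C_1\kappa$ are fixed points of \eqref{eq:fixed}. By \eqref{eq:linear} and the Schauder estimates, they form a compact set in $C^2$. Choose one that minimizes $\int_\Sigma u$. Lemma \ref{lem:barrier} gives $u>u_-$.

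Suppose that its graph is unstable. The first eigenfunction of the Jacobi operator then gives a function $v>0$ such that the graph of $u-tv$ has $\mathcal H>0$ for small $t>0$. For small $t$ we also have $u-tv>u_-$ and $|D(u-tv)|<\kappa_0$. So the fixed point argument applies with $u-tv$ in place of $u_+$, and with the same constant $C_1$. It yields a member of our compact set with a smaller integral, a contradiction. Hence $\Sigma_u$ is stable.

Finally, let $f_0$ be a smooth function supported in $\mathcal U\cap\operatorname{int}M$ and equal, near $\Sigma_u$, to the squared $g'$-distance from $\Sigma_u$. Put $\tilde g=e^{2tf_0}g'$. For small $t>0$ this metric is simple, and $\|\tilde g-g'\|_{C^\alpha}<\eta/3$. The hypersurface $\Sigma_u$ is still minimal. Its second variation at a normal speed $v$ increases by $2mt\int v^2$, so it is strictly stable. Together with Proposition \ref{prop:obstruction}, this proves Theorem \ref{thm:main}.\hfill$\Box$

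\medskip\noindent\textbf{Proof of Corollary \ref{cor:main}:}
(a) Fix a cutoff $\zeta_1(z)$ with $\zeta_1(0)=1$, supported in a collar contained in $\mathcal U$. Apply the theorem with small $\eta$. The diffeomorphism $\Phi(x,z)=(x,z+\zeta_1(z)u(x))$ is $C^1$-close to the identity and maps $\Sigma$ to $\Sigma_u$. The metric $\Phi^*\tilde g$ has the required properties.

(b) A strictly stable minimal hypersurface persists under small smooth perturbations of the metric, by the implicit function theorem. So the simple metrics containing one form a $C^\infty$-open set. It is $C^\alpha$-dense by Theorem \ref{thm:main}, and Proposition \ref{prop:obstruction} applies to all its members.

(c) Apply the theorem to a round sphere in a Euclidean ball. By \cite[Theorem A]{CEG}, a compact manifold with strictly convex spherical boundary, no conjugate points and hyperbolic (here empty) trapped set embeds isometrically, with codimension zero, in a closed manifold with Anosov geodesic flow. Our ball lifts to the universal cover of this manifold, which has no conjugate points by \cite{Kl}.\hfill$\Box$

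\medskip
We end with two remarks. First, call a foliation $k$-convex if the $k$ smallest principal curvatures of its leaves have positive sum. Each of these conditions, for $1\leq k\leq n-1$, implies mean convexity, so the metrics of Theorem \ref{thm:main} violate all of them at once. Second, the barrier argument is specific to hypersurfaces, and our perturbations are not conformal. We do not know whether the theorem holds for submanifolds of dimension $2\leq k\leq n-2$, whether it holds within a conformal class, or whether $C^0$ can be replaced by every $C^\alpha$ in Corollary \ref{cor:main}(a).

\appendix

\section{Proof of the existence of the vector field $w$}\label{app:field}

We prove Lemma \ref{lem:field}. For an orthonormal basis $f_1,\dots,f_n$ of $\R^n$ and $a<b$, consider the Killing field
\[
V_{ab}(x)=\ip x{f_a}f_b-\ip x{f_b}f_a .
\]
Along a unit speed great circle, $\ip{V_{ab}(\gamma)}{\gamma'}=\ip{\gamma\wedge\gamma'}{f_a\wedge f_b}$ is constant. The squares of these $d=\binom n2$ constants sum to $1$. Since $n\geq3$, we can fix an index $c(a,b)\notin\{a,b\}$ for each pair. The field $V_{ab}$ annihilates the function $\ip x{f_{c(a,b)}}$, so its product with any smooth function of $\ip x{f_{c(a,b)}}$ is divergence free.

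Take $I$ orthonormal bases in general position, in the sense that for each $c$, any $n$ of their $c$-th vectors are linearly independent. List all the resulting pairs $(V_{ab},f_{c(a,b)})$ as $(V_i,e_i)$, $1\leq i\leq Id$. For large $N$, define the divergence free field
\begin{equation}
w=\sqrt{2/I}\,\sum_{i=1}^{Id}\cos\big(N^i\ip x{e_i}\big)\,V_i .
\end{equation}
Along a great circle $\gamma$ spanning a plane $P$,
\[
\omega=\sqrt{2/I}\,\sum_ic_i\cos\big(N^i\ip\gamma{e_i}\big),\qquad\text{with constants}\qquad |c_i|\leq1,\quad \sum_ic_i^2=I .
\]

Let $\pi_P$ be the orthogonal projection onto $P$. It cannot annihilate $n$ independent vectors. By compactness there is $c_*>0$, independent of $P$, such that $|\pi_Pe_i|\geq c_*$ for all but at most $nd$ indices. Call the indices with $|\pi_Pe_i|\geq c_*$ good, and split $\omega=\omega_{\rm good}+\omega_{\rm bad}$ accordingly. Then $|\omega_{\rm bad}|\leq nd\sqrt{2/I}$.

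For a vector $\xi\in\R^n$, the phase $\ip{\gamma(t)}\xi$ equals $|\pi_P\xi|\cos(t-t_0)$ for some $t_0$. Van der Corput's lemma therefore gives
\[
\Big|\int_0^t\cos\ip\gamma\xi\Big|\leq C|\pi_P\xi|^{-1/2},\qquad 0\leq t\leq2\pi .
\]
For good indices $i<j$ and $N\geq2/c_*$, we have $|\pi_P(N^je_j\pm N^ie_i)|\geq c_*N^j/2$. Expand the products of cosines. As $N\to\infty$ with $I$ fixed, uniformly in $\gamma$ and $t$,
\[
\int_0^t\omega_{\rm good}\to0,\qquad \int_0^t\omega_{\rm good}^2-\frac tI\sum_{i\ \rm good}c_i^2\to0 .
\]
The number $I^{-1}\sum_{i\ \rm good}c_i^2$ lies in $[1-nd/I,1]$. By the Cauchy--Schwarz inequality, the terms involving $\omega_{\rm bad}$ contribute at most $C(n)I^{-1/2}$ to \eqref{eq:avg}. Choosing $I$ large and then $N$ large proves the lemma.\hfill$\Box$

\section{Proof of the return time lemma}\label{app:model}

We prove Lemma \ref{lem:model}. Near $y=1$ we have $\psi=0$ and $dy/d\tau=k$. So, at a return with $k(T)<0$,
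\[
\partial_\beta T=\partial_\beta y(T)/|k(T)| ,
\]
and we must show that $\partial_\beta y(T)>0$. Put $\lambda=\sqrt{\beta^2-1}$. Since $\vartheta_0\leq1$, we have $\int_0^4\omega^2\leq5$.

\medskip\noindent\textbf{Large $\beta$.}
Here only this $L^2$ bound is used, and $o(1)$ refers to $\lambda\to\infty$, uniformly in $\omega$. With $s=\lambda\tau$ and $q=k/\lambda$, the system \eqref{eq:model} reads
\[
\frac{dy}{ds}=q-\lambda^{-1}\psi\omega,\qquad \frac{dq}{ds}=\lambda^{-1}q\psi'\omega-\lambda^{-2}\big(y+\psi\psi'(\omega^2-1)\big).
\]
On an $s$-interval of length at most $5$, the Cauchy--Schwarz inequality gives $\int\lambda^{-1}|\omega|\,ds\leq5\lambda^{-1/2}$, and also $\int\lambda^{-2}\omega^2\,ds\leq5\lambda^{-1}$. By Gronwall's inequality, the flow over such an interval is within $o(1)$ of the free flow $dy/ds=q$, $dq/ds=0$, in $C^1$ on bounded sets.

Let $(Y,Q)$ be the derivative of $(y,q)$ with respect to the initial value of $q$, with the scale $\lambda$ held fixed. Then $Y$ is a positive multiple of $\partial_\beta y$. The vector $(y,q,Y,Q)$ starts at $(1,1,0,1)$. At $s=3$ it equals
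\[
(y_1,q_1,Y_1,Q_1)=(4,1,3,1)+o(1),
\]
and $y>1$ for $0<s\leq3$.

While $y\geq3$, the system is the harmonic oscillator. So $y$ stays above $y_1$ and comes back to it, with $q=-q_1$, after the $\tau$-time
\[
T'=2\arctan(\lambda q_1/y_1)=\pi-(8+o(1))/\lambda .
\]
At that moment
\[
Y=Y_1\cos T'+\lambda Q_1\sin T'=5+o(1),\qquad Q=Q_1\cos T'-\lambda^{-1}Y_1\sin T'=-1+o(1).
\]
Comparing again with the free flow, the solution first reaches $y=1$ after a further $s$-time $3+o(1)$, with $q=-1+o(1)$ and $Y=2+o(1)>0$. The total time is $T=\pi+o(1)<4$. This proves the lemma for $\beta\geq\beta_1$, where $\beta_1$ depends only on $\psi$.

\medskip\noindent\textbf{Bounded $\beta$.}
Let $2\leq\beta\leq\beta_1$. The vector $\mathbf z=(y,k,\partial_\beta y,\partial_\beta k)$ solves a system
\[
\mathbf z'=\mathbf X_0(\mathbf z)+\omega\,\mathbf X_1(\mathbf z)+(\omega^2-1)\,\mathbf X_2(\mathbf z).
\]
Here the fields $\mathbf X_i$ are smooth and depend only on $\psi$, and $\mathbf X_0$ is the harmonic oscillator together with its linearization. Let $\mathbf z_0$ be the solution of $\mathbf z_0'=\mathbf X_0(\mathbf z_0)$ with the same initial value.

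As long as $|\mathbf z-\mathbf z_0|\leq1$ and $\tau\leq4$, the $L^2$ bound on $\omega$ gives $\int|\mathbf z'|\leq C$. Integrating by parts and using \eqref{eq:avg},
\[
\Big|\int_0^\tau\omega\,\mathbf X_1(\mathbf z)+(\omega^2-1)\,\mathbf X_2(\mathbf z)\Big|\leq C\vartheta_0 .
\]
For small $\vartheta_0$, Gronwall's inequality yields $|\mathbf z-\mathbf z_0|\leq C\vartheta_0$ on $[0,4]$.

The unperturbed solution $y_0=\cos\tau+\lambda\sin\tau$ first returns to $1$ at $T_0=2\arctan\lambda<\pi$. There $k_0=-\lambda<0$ and $\partial_\beta y_0=(\beta/\lambda)\sin T_0>0$, uniformly for $2\leq\beta\leq\beta_1$. Since $dy/d\tau=k$ near $y=1$, the perturbed solution also leaves $y=1$ and returns to it transversally, at a time close to $T_0$. The strict inequalities persist when $\vartheta_0$ is small.\hfill$\Box$

\end{document}
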